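\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{ppn}{Proposition}[section]
\newtheorem{lem}[ppn]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[ppn]{Definition}
\newtheorem{rmk}[ppn]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\frs}{\mathsf{f}^{\mathrm{RS}}}
\newcommand{\frsb}{\mathsf{f}^{\mathrm{1RSB}}}
\newcommand{\asat}{\alpha_{\mathrm{sat}}}
\newcommand{\acond}{\alpha_{\mathrm{cond}}}
\newcommand{\albd}{\alpha_{\mathrm{lbd}}}
\newcommand{\aubd}{\alpha_{\mathrm{ubd}}}

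\title{A short proof of the free energy formula for random regular NAE-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sly, Sun and Zhang proved that, for large $k$, the number of solutions of random regular $k$-\textsc{nae-sat} grows at the rate predicted by one-step replica symmetry breaking throughout the satisfiable regime. We give a short, self-contained proof. Clusters are defined by Hamming distance alone, and the first two moments of their tilted partition function are computed by adding one variable at a time. The argument needs no combinatorial encoding of clusters, no optimization over empirical measures, and no interpolation. It also recovers the satisfiability threshold of Ding, Sly and Sun.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{random constraint satisfaction problem} asks for an assignment of $n$ discrete variables that obeys a list of randomly drawn local rules. As the rules become more numerous, the solutions are expected to split into clusters, then to condense onto a few clusters, and finally to disappear \cite{KMRSZ}. Statistical physics predicts the number of solutions at every stage. Sly, Sun and Zhang \cite{SSZ} confirmed the prediction for random regular \textsc{nae-sat} by a long and delicate analysis. The purpose of this paper is to give a short proof of their theorem.

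\subsection{Main result}

Take $n$ variables with $d$ half-edges each, and $m\le nd/k$ clauses with $k$ \textbf{slots} each. Fill the slots with distinct half-edges uniformly at random, and give each slot an independent uniform sign. Call this instance $G_{n,m}$. Under an assignment $x\in\{\pm1\}^n$, the \textbf{literal} in a slot is its sign times the value of its variable. We say that $x$ is a \textbf{solution} if no clause has all its literals equal. The \textbf{random $d$-regular $k$-\textsc{nae-sat} model} is the case $m=\alpha n$, where $\alpha=d/k$. Its number of solutions $Z$ satisfies
\[
(\E Z)^{1/n}=\frs(\alpha)\equiv 2(1-2^{1-k})^\alpha .
\]
The threshold $\asat$ and the function $\frsb$ in the following statement are defined in \S\ref{ss:formula}.

\begin{mainthm}[\cite{SSZ}]\label{t:main}
There is an absolute constant $k_0$ such that, for all $k\ge k_0$ and all $\alpha=d/k<\asat$, the quantity $Z^{1/n}$ converges in probability to $\frsb(\alpha)$.
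\end{mainthm}

\begin{rmk}
We take $k$ large throughout. For $\alpha>2^{k-1}\ln2$ we have $\frs<1$, so there are typically no solutions. For $\alpha\le(2^{k-1}-2)\ln2$ the prediction is $\frs$, and we prove it in \S\ref{ss:conclusion} from the moments of $Z$. Unless stated otherwise we therefore assume
\begin{equation}\label{e:range}
\albd\equiv(2^{k-1}-2)\ln2\le\alpha\le2^{k-1}\ln2\equiv\aubd .
\end{equation}
\end{rmk}

The second moment method for \textsc{nae-sat} goes back to Achlioptas and Moore \cite{AM}. Condensation was first exhibited in \cite{CZ}, and its threshold was located for various models in \cite{BCHRV,CKPZ}. Ding, Sly and Sun \cite{DSS} determined $\asat$ for the present model. To our knowledge, the known proofs of Theorem~\ref{t:main} are that of \cite{SSZ} and the refinements built on it \cite{NSS1,NSS2}, which give much finer information than we do; see also \cite{SS}. For Poissonian models at positive temperature, the M\'ezard--Parisi formula has recently been proved \cite{OAI1,Pan1}. It is a variational formula over all levels of symmetry breaking, and we do not use it.

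\subsection{Statistical physics predictions}

We recall the heuristic picture from \cite[Ch.~19]{MM}. The expected number of clusters of size $e^{ns}$ should be about $e^{n\Sigma(s)}$ for a concave function $\Sigma$, and such clusters should occur in a typical instance when $\Sigma(s)>0$. Then $n^{-1}\ln Z$ is the maximum of $s+\Sigma(s)$ subject to $\Sigma(s)\ge0$. One finds $\Sigma$ as a Legendre transform, from the growth rate $\FF(\lambda)$ of the \textbf{tilted partition function} $\sum_C|C|^\lambda$, where $C$ runs over clusters. The hypothesis of \textbf{one-step replica symmetry breaking} (\textsc{1rsb}) says that, for a cluster drawn with weight $|C|^\lambda$, the marginals of distant variables are independent samples from a single law $\mu_\lambda$.

\subsection{The 1RSB formula}\label{ss:formula}

For $\xi\in[0,1]$ write $\xi(+)=\xi$ and $\xi(-)=1-\xi$. Let $\mu$ be a probability measure on $[0,1]$ that is \textbf{symmetric}, meaning invariant under $\xi\mapsto1-\xi$. From i.i.d.\ \textbf{inputs} $\xi_{aj}\sim\mu$ form, for $\sigma=\pm$,
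\begin{equation}\label{e:bp}
\psi_a(\sigma)=1-\prod_{j=1}^{k-1}\xi_{aj}(\sigma),\quad
P_r(\sigma)=\prod_{a=1}^r\psi_a(\sigma),\quad
z_r=P_r(+)+P_r(-),\quad
\hat z=1-\sum_{\sigma=\pm}\prod_{j=1}^k\xi_{1j}(\sigma).
\end{equation}
Thus $z_r$ is the weight of a new variable with $r$ clauses, and $\hat z$ is the weight of a new clause. For $\lambda\in[0,1]$, let $\RR_\lambda\mu$ be the law of the \textbf{output} $P_{d-1}(+)/z_{d-1}$ after reweighting by $z_{d-1}^\lambda$, with the convention $0^0=0$. Let $\mu_\lambda$ be the limit of the iterates of $\RR_\lambda$, started from the uniform measure on $\{0,1\}$. Put
\[
\Phi(\lambda,\mu)=\ln\E z_d^\lambda-(d-\alpha)\ln\E\hat z^\lambda,\qquad
\FF(\lambda)=\Phi(\lambda,\mu_\lambda),\qquad
s_\lambda=(\partial_\lambda\Phi)(\lambda,\mu_\lambda),\qquad
\Sigma_\lambda=\FF(\lambda)-\lambda s_\lambda .
\]
These are the quantities of \cite[\S1.6]{SSZ}, where $\Sigma_\lambda$ is written $\Sigma(s_\lambda)$. The translation is in Remark~\ref{r:translate}.

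\begin{ppn}[proved in Section~\ref{s:contract} and Appendix~\ref{a:formula}]\label{p:formula}
Assume \eqref{e:range}.
\begin{enumerate}[a.]
\item The limit $\mu_\lambda$ exists in total variation and is a fixed point of $\RR_\lambda$.
\item The function $\FF$ is continuously differentiable on $[0,1]$, with $\FF'(\lambda)=s_\lambda$ and $\FF(1)=\ln\frs(\alpha)$.
\item Both $\Sigma_0$ and $\Sigma_1$ are strictly decreasing in $d$, and both are positive for the smallest $d$ allowed by \eqref{e:range}.
\end{enumerate}
\end{ppn}

Let $\acond=\sup\{\alpha:\Sigma_1>0\}$, and let $\asat$ be the point where $\Sigma_0$ changes sign. More precisely, $\Sigma_0$ is an explicit function that extends to real $d$, where it is decreasing with a unique zero $k\asat$ in the range \eqref{e:range} \cite[\S1]{DSS}. We use this fact only to name the threshold; the proof treats every $d$ with $\Sigma_0>0$.

\begin{dfn}
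The \textbf{\textsc{1rsb} free energy} is
\[
\frsb(\alpha)=\begin{cases}
\frs(\alpha)&\text{for }\alpha\le\acond,\\
\exp\sup\{s_\lambda:0\le\lambda\le1,\ \Sigma_\lambda\ge0\}&\text{for }\acond<\alpha<\asat .
\end{cases}
\]
\end{dfn}

\subsection{Proof approach}

In \cite{SSZ} the upper bound comes from interpolation. For the lower bound, clusters are encoded by edge colorings and truncated to a finite alphabet. The moments of the coloring model are then maximized over empirical measures by a resampling argument, and the conclusion is raised to high probability by the method of \cite[Sec.~6]{DSS}.

We keep the tilted partition function, but take a cluster to be a small set of solutions far from all others, in the spirit of \cite{MMZ,AR}. Adding a clause then just restricts each cluster. So the \emph{annealed} moments can be computed by a telescoping product, as in the scheme of Aizenman, Sims and Starr \cite{ASS}; for this scheme on regular graphs see \cite{CP}. The ratios in the product depend on the spins at a pool of unmatched half-edges. A single contraction estimate shows that these spins are independent within a cluster and that their marginals have law $\mu_\lambda$, for one cluster and for a pair. The exchangeability of the pool plays the role of the resampling in \cite{SSZ}. Since almost every instance has all its solutions in clusters, the first moment also gives the upper bound.

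Our second moment bound yields many solutions only with probability $e^{-o(n)}$. We pass to high probability by concentration, as Frieze did for independent sets \cite{Fr}, at the price of deleting some clauses. We then show that no deletion is needed. Deletion arguments for random $k$-\textsc{sat} appear in \cite{OAI2,Pan2}, building on work of Carenini \cite{Car}. They lower the clause density, which we cannot do at fixed $d$, and we use an exchangeable pair instead.

Our contraction estimate is a simpler relative of \cite[App.~A]{SSZ}. The counting estimates of Appendix~\ref{a:count} are variants of those in \cite{AM}, \cite[Sec.~2]{DSS} and \cite[Apps.~D and F]{SSZ}. All of these are proved here. The only outside tools are the Azuma, Hoeffding and Paley--Zygmund inequalities.

\section{Clusters}\label{s:clusters}

Throughout the paper
\[
u=2^{1-k},\qquad\delta=2^{-k/2},\qquad\eta=k^{-2},
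\]
so \eqref{e:range} gives $\alpha u=\ln2+O(u)$. Constants in $O(\cdot)$ and $\asymp$ are absolute, and those in $O_k(\cdot)$ and $\asymp_k$ may depend on $k$. The number $n$ is large given $k$. We write $\|\cdot\|$ for the total variation norm and $q(x,y)=x\cdot y/n$ for the \textbf{overlap}. The parameter $\ell\in\{1,2\}$ is the number of copies; $\ell=2$ serves for the second moment.

\begin{dfn}[clusters and states]
A \textbf{cluster} is a nonempty set of solutions that varies in at most $\delta n$ coordinates and is at Hamming distance more than $\delta n$ from every other solution. For $\ell=1$, a \textbf{state} is a cluster. For $\ell=2$, a \textbf{state} is a product $C^1\times C^2$ of two clusters on which $|q|\le\eta$.
\end{dfn}

Distinct clusters are disjoint, and so are distinct states. If $C$ is a cluster, then so is $-C$.

\begin{dfn}[rigid solutions]
Given a solution $x$, a clause is \textbf{critical} at a slot if negating that one literal would violate it. A set $U$ of variables is \textbf{loose} if no clause with exactly one slot in $U$ is critical at that slot. We call $x$ \textbf{rigid} if no loose set has size in $(\delta n/2,2\delta n]$.
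\end{dfn}

\begin{lem}\label{l:rigid}
Let $x$ be rigid, and let $F(x)$ be the union of its loose sets of size at most $\delta n/2$. Then $|F(x)|\le\delta n/2$. The solutions that agree with $x$ outside $F(x)$ form a cluster, at distance more than $3\delta n/2$ from all other solutions.
\end{lem}

\begin{proof}
A union of loose sets is loose. By rigidity, the union of two loose sets of size at most $\delta n/2$ again has size at most $\delta n/2$, which bounds $|F(x)|$. The set on which another solution differs from $x$ is loose. Hence every solution within distance $2\delta n$ of $x$ agrees with $x$ outside $F(x)$.
\end{proof}

Call a tuple $\bx=(x^i)_{i\le\ell}$ of solutions \textbf{typical} if each $x^i$ is rigid and, when $\ell=2$, $|q(\bx)|\le\eta/2$. Call it \textbf{exceptional} if it is not typical and, when $\ell=2$, $|q(\bx)|\le2\eta$. By Lemma~\ref{l:rigid}, every typical tuple lies in a state.

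\begin{lem}[proved in Appendix~\ref{a:count}]\label{l:count}
Assume \eqref{e:range} and $m=\alpha n-o(n)$. Then each of the following has expectation at most $e^{-10\delta n}$:
\begin{enumerate}[a.]
\item the number of exceptional tuples;
\item the number of pairs of solutions with $\eta/2<|q|<1-2\delta$.
\end{enumerate}
If instead $\alpha\le\albd$ and $m=\alpha n$, the expected number of pairs of solutions with overlap $q$ is at most $n^{O(1)}(\E Z)^2e^{-cnq^2}$, for some $c=c(k)>0$.
\end{lem}

We will also need to know that large overlaps are rare in the second moment. For this we couple the two copies at a sparse random set of variables.

\begin{dfn}[tilted moments]
Fix $\lambda\in(0,1]$ and $t\in[0,1/2]$. \textbf{Mark} each variable independently with probability $p=O(n^{-1/100})$, where $p=0$ if $\ell=1$. Let
\[
\phi(\bx)=\prod_{v\text{ marked}}(1+tx_v^1x_v^2),\qquad
w(\bC)=\sum_{\bx\in\bC}\phi(\bx),\qquad
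A_\ell(n,m)=\E\sum_{\bC}w(\bC)^\lambda,
\]
where the last sum is over the states of $G_{n,m}$. When $p=0$ we have $w(\bC)=|\bC|$.
\end{dfn}

\section{Proof outline}\label{s:outline}

\subsection{Moments and concentration}

The theorem follows from two propositions.

\begin{ppn}[proved in Section~\ref{s:cavity}]\label{p:moments}
Assume \eqref{e:range}. For $\lambda\in(0,1]$,
\[
\ln A_1(n,\alpha n)=n\FF(\lambda)+O_k(n^{0.95}),\qquad
\ln A_2(n,\alpha n)\le2n\FF(\lambda)+O_k(n^{0.95}+np^{1.1}).
\]
\end{ppn}

Put $\gamma=n^{-1/4000}$, and call an ordered pair of assignments \textbf{close} if $|q|>\gamma$.

\begin{ppn}[proved in Section~\ref{s:whp}]\label{p:whp}
Let $\alpha\le\aubd$. Let $\mathcal S$ be a set of solutions of $G_{n,\alpha n}$, depending on the instance, with $N=\E|\mathcal S|>0$. Suppose that
\[
\E|\mathcal S|^2\le N^2\exp(n^{0.96}),\qquad
\E\,\#\{\text{close pairs in }\mathcal S^2\}\le N^2\exp(-n^{0.985}).
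\]
Then $Z\ge Ne^{-o(n)}$ with high probability.
\end{ppn}

\subsection{Conclusion of main result}\label{ss:conclusion}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose first that $\alpha\le\albd$. By the last part of Lemma~\ref{l:count}, Proposition~\ref{p:whp} applies to the set of all solutions. Together with Markov's inequality this gives $Z^{1/n}\to\frs(\alpha)$. From now on assume \eqref{e:range} and $\Sigma_0>0$.

\smallskip\noindent\textit{Upper bound.} By Lemma~\ref{l:count}a, with high probability every solution is rigid, and so lies in a cluster. Then $Z^\lambda\le\sum_C|C|^\lambda$. Markov's inequality and Proposition~\ref{p:moments} show that, for each $\lambda\in(0,1]$, with high probability
\begin{equation}\label{e:ubd}
n^{-1}\ln Z\le\FF(\lambda)/\lambda+o(1).
\end{equation}

\noindent\textit{Cluster sizes.} Fix $\lambda\in(0,1)$. Let $Y_j$ count the clusters with $e^j\le|C|<e^{j+1}$, and choose the integer $j=j(n)\in[0,n]$ that maximizes $e^{\lambda j}\E Y_j$. By Proposition~\ref{p:moments},
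\[
e^{\lambda j}\E Y_j=\exp\{n\FF(\lambda)+O_k(n^{0.95})\},\qquad
e^{\lambda'j}\E Y_j\le\exp\{n\FF(\lambda')+O_k(n^{0.95})\}\quad\text{for }\lambda'\in(0,1].
\]
So every limit point $s$ of $j/n$ satisfies $\FF(\lambda')\ge\FF(\lambda)+(\lambda'-\lambda)s$. It follows that $\FF$ is convex and that $j/n\to s_\lambda$. In particular $s_\lambda$ is nonnegative and nondecreasing in $\lambda$, and $\Sigma_\lambda$ is nonincreasing.

\smallskip\noindent\textit{Lower bound.} Suppose that $\Sigma_\lambda>0$, and let $\mathcal S$ be the union of these $Y_j$ clusters. Then
\[
N=\E|\mathcal S|=\exp\{n\FF(\lambda)+(1-\lambda)j+O_k(n^{0.95})\}=\exp\{n(s_\lambda+\Sigma_\lambda)+o(n)\}.
\]
We check the hypotheses of Proposition~\ref{p:whp} by sorting the pairs $(x,y)\in\mathcal S^2$ by overlap.

If $|q|\ge1-2\delta$, then $y$ lies in the cluster of $x$ or of $-x$. The expected number of such pairs is at most $2e^{j+1}N=N^2e^{-n\Sigma_\lambda+o(n)}$. The pairs with $\eta/2<|q|<1-2\delta$ contribute at most $e^{-10\delta n}\le N^2e^{-10\delta n}$, by Lemma~\ref{l:count}b.

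Every remaining pair lies in a state of size at most $e^{2j+2}$, because $\eta/2+4\delta\le\eta$. For a subset $T$ of such a state,
\begin{equation}\label{e:T}
|T|\le e^{2(1-\lambda)(j+1)}|T|^\lambda .
\end{equation}
Taking $T$ to be the whole state and using Proposition~\ref{p:moments} with $p=0$, we see that these pairs contribute at most $N^2\exp\{O_k(n^{0.95})\}$. This proves the first hypothesis.

For the second, let $T$ be the set of pairs in the state $\bC$ with $q>\gamma$. Take $p=n^{-1/100}$ and $t=\gamma/2$. For $\bx\in T$, the mean of $\ln\phi(\bx)$ over the marks is at least $pn(t\gamma-t^2)=n^{0.9895}/4$. Apply Jensen's inequality to the average over $T$ and then to the average over the marks. This gives
\[
\E_{\mathrm{marks}}\,w(\bC)^\lambda\ge|T|^\lambda\exp(\lambda n^{0.9895}/4).
\]
Since $np^{1.1}=n^{0.989}$, Proposition~\ref{p:moments} and \eqref{e:T} bound the expected number of these pairs by
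\[
N^2\exp\{-\lambda n^{0.9895}/4+O_k(n^{0.989})\}.
\]
The same bound holds for $q<-\gamma$, by negating one copy. So Proposition~\ref{p:whp} applies, and with high probability
\begin{equation}\label{e:lbd}
n^{-1}\ln Z\ge s_\lambda+\Sigma_\lambda-o(1).
\end{equation}

\noindent\textit{Matching the bounds.} Let $\lambda_\star=\sup\{\lambda\le1:\Sigma_\lambda>0\}$, which is positive by continuity. Either $\lambda_\star=1$ or $\Sigma_{\lambda_\star}=0$. In both cases $s_{\lambda_\star}+\Sigma_{\lambda_\star}=\FF(\lambda_\star)/\lambda_\star$. Taking $\lambda=\lambda_\star$ in \eqref{e:ubd} and $\lambda\uparrow\lambda_\star$ in \eqref{e:lbd}, we get $n^{-1}\ln Z\to\FF(\lambda_\star)/\lambda_\star$ in probability.

If $\alpha\le\acond$, then $\Sigma_1>0$, and the limit is $\FF(1)=\ln\frs(\alpha)$. Otherwise $\Sigma_{\lambda_\star}=0$, and the limit is $s_{\lambda_\star}$. Where $\Sigma_\lambda=0$, the function $\FF(\lambda)/\lambda$ equals $s_\lambda$ and has derivative $-\Sigma_\lambda/\lambda^2=0$. So $s_\lambda$ is constant on that interval, and $s_{\lambda_\star}=\sup\{s_\lambda:\Sigma_\lambda\ge0\}$.
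\end{proof}

If $\Sigma_0<0$, then \eqref{e:ubd} with small $\lambda$ gives $Z=0$ with high probability. Thus we also obtain the satisfiability threshold of \cite{DSS}.

\section{Contraction estimates}\label{s:contract}

Fix $\lambda\in[0,1]$. We extend the recursion to $\ell$ copies. Let $Q$ be a probability measure on $[0,1]^\ell$ that is symmetric under reflecting all coordinates at once. Draw the inputs $\xi_{aj}=(\xi_{aj}^i)_{i\le\ell}$ from $Q$, and apply \eqref{e:bp} in each coordinate $i$. Let $\RR Q$ be the law of the output after reweighting by $\prod_i(z_{d-1}^i)^\lambda$.

By symmetry $\E\prod_i\psi_a^i(\sigma_i)\ge1-\ell u$ for all signs $\sigma_i$. Also $(z_r^i)^\lambda\ge z_r^i/2$. So the normalizing constant is at least $(1-\ell u)^{d-1}\asymp2^{-\ell k}$. In particular, $\RR$ is $O_k(1)$-Lipschitz in total variation.

Let $\Gamma_\ell$ be the set of symmetric $Q$ that give mass at least $2^{-\ell}-\eta$ to each corner of the cube. We use the following terms.
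\begin{itemize}
\item Clause $a$ \textbf{forbids} the pair $(i,\sigma)$ if $\xi_{aj}^i(\sigma)=1$ for all $j$, or equivalently if $\psi_a^i(\sigma)=0$.
\item Some inputs of clause $a$ \textbf{settle} it if, for each $i$, they include one with $\xi^i=0$ and one with $\xi^i=1$. Then $\psi_a^i\equiv1$ for all $i$, whatever the other inputs are.
\item A family of clauses is \textbf{permissive} if together they forbid fewer than $\ell$ of the $2\ell$ pairs.
\end{itemize}
If the clauses at a variable are not permissive, then either its weight vanishes or its output is a corner.

For $Q\in\Gamma_\ell$, the events $\xi^i(\sigma)=1$ and $\xi^i(\sigma)>0$ both have probability $1/2+O(\eta)$. If $\ell=2$, then $\xi^1(\sigma_1)$ and $\xi^2(\sigma_2)$ are both positive with probability $1/4+O(\eta)$. So a clause forbids a given pair with probability $u(1+O(1/k))$, and two given pairs with probability $O(u^2)$. Since $du=k\ln2+O(ku)$, we obtain
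\begin{equation}\label{e:two}
\P(k-2\text{ inputs fail to settle a clause})=O(u),\qquad
\P(d-2\text{ clauses are permissive})=O(2^{-(\ell+1)k}).
\end{equation}

\begin{lem}\label{l:contract}
The map $\RR$ sends $\Gamma_\ell$ into itself, and $\|\RR Q_0-\RR Q_1\|\le\frac14\|Q_0-Q_1\|$ for $Q_0,Q_1\in\Gamma_\ell$. For $Q\in\Gamma_\ell$, the measure $\RR Q$ has mass $O(2^{-k})$ off the corners.
\end{lem}

\begin{proof}
Identify the corners with sign vectors $\sigma$, and write $\one_\xi$ for a point mass. Let $g_\sigma=\E\prod_i\psi_1^i(\sigma_i)^\lambda$. Before normalization, $\RR Q$ equals
\begin{equation}\label{e:split}
\sum_\sigma g_\sigma^{d-1}\one_\sigma+\E I,\qquad
I=\prod_i(z_{d-1}^i)^\lambda\,\one_{\mathrm{output}}-\sum_\sigma\prod_iP_{d-1}^i(\sigma_i)^\lambda\,\one_\sigma .
\end{equation}
The signed measure $I$ has norm $O(1)$, and it vanishes unless the clauses are permissive.

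Let $Q$ move along the segment from $Q_0$ to $Q_1$. Denote derivatives along it by primes, and put $\Delta=\|Q_1-Q_0\|$. The derivative of an expectation is a sum over inputs, with the law of one input replaced by $Q_1-Q_0$. This measure has total mass zero. So, for a bounded integrand, each term is $O(\Delta)$ times the probability, over the other inputs, that the integrand depends on the chosen one. As $dku=O(k^2)$, the estimates \eqref{e:two} give
\[
\|\E I\|=O(2^{-(\ell+1)k}),\qquad\|(\E I)'\|=O(k^22^{-(\ell+1)k}\Delta),\qquad g_\sigma'=O(ku\Delta).
\]

The quantity $1-\psi_1^i(\sigma_i)^\lambda$ lies between the indicator that $\xi_{1j}^i(\sigma_i)=1$ for all $j$ and the indicator that $\xi_{1j}^i(\sigma_i)>0$ for all $j$. Hence $g_\sigma=1-\ell u(1+O(1/k))$, and $g_\sigma^{d-1}\asymp2^{-\ell k}$. By symmetry, $g_\sigma$ does not depend on $\sigma$ when $\ell=1$. When $\ell=2$, it depends on $\sigma$ only through the term $\E\prod_i(1-\psi_1^i(\sigma_i)^\lambda)$. This term is $O(u^2)$, with derivative $O(ku^2\Delta)$.

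Now divide \eqref{e:split} by $g_\tau^{d-1}$ for a fixed corner $\tau$. The coefficients in the sum become $1+O(k2^{-k})$, with derivatives $O(k^22^{-k}\Delta)$. The last term gets norm $O(2^{-k})$. Its derivative has norm $O(k^22^{-k}\Delta)$, because $(\ln g_\tau^{d-1})'=O(k^2\Delta)$. The total mass is now $2^\ell+O(k2^{-k})$, so normalizing gives all three claims.
\end{proof}

The set $\Gamma_\ell$ is complete in total variation, so Proposition~\ref{p:formula}a follows. The product $Q_\star=\mu_\lambda^{\otimes\ell}$ lies in $\Gamma_\ell$ and is fixed by $\RR$. We next show that it is nearly carried by few points. Let $h(\xi)$ be the denominator of a rational number $\xi$ in lowest terms.

\begin{lem}\label{l:atoms}
The measure $\mu_\lambda$ is supported on the rationals, and $\int h\,d\mu_\lambda\le2$.
\end{lem}

\begin{proof}
By Fatou's lemma it suffices to show that the bound $\int_{(0,1)}h\,d\mu\le\eta$ passes from each iterate $\mu$ to the next. Let $h_a=1$ if clause $a$ is settled, and $h_a=\prod_jh(\xi_{aj})$ otherwise. Then $h_a\psi_a(\pm)$ are integers, so the output has denominator at most $2\prod_ah_a$. The output lies in $(0,1)$ only if no clause forbids anything. With $\beta=\mu(\{1\})$,
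\[
\E[h_a;\ a\text{ forbids nothing}]\le1-2\beta^{k-1}+2\big[(\beta+\eta)^{k-1}-\beta^{k-1}\big]=1-2u(1+O(1/k)).
\]
The $(d-1)$-th power of this is $O(4^{-k})$. Dividing by the normalizing constant gives $\int_{(0,1)}h\,d\RR\mu=O(2^{-k})\le\eta$.
\end{proof}

\section{The cavity calculation}\label{s:cavity}

In this section we prove Proposition~\ref{p:moments}. Fix $\ell$ and $\lambda\in(0,1]$, and write $A=A_\ell$. The $M=nd-mk$ unmatched half-edges of $G_{n,m}$ are its \textbf{cavities}. Unless stated otherwise, we assume $M\asymp_k\sqrt n$. We put $\eps=p+n^{-1/2}$.

Let $\bP=\bP_{n,m}$ be the law of a triple (instance, marks, state $\bC$) obtained by reweighting with $w(\bC)^\lambda/A(n,m)$, and let $\bE$ be its expectation. The \textbf{Gibbs measure} of $\bC$ gives each $\bx\in\bC$ probability $\phi(\bx)/w(\bC)$.

\subsection{Adding variables and clauses}

Suppose $G^+$ is obtained from $G=G_{n,m}$ by adding at most two variables, marked or not, and some clauses placed on cavities and new half-edges. For a state $\bC$ of $G$, let $\bC^+$ be the set of extensions of its elements to tuples of solutions of $G^+$. Put $z=w(\bC^+)/w(\bC)$. Then $z\le36$, and $z\le1$ if no variable is added.

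\begin{lem}\label{l:extend}
If $M=O_k(\sqrt n)$, then $A(n,m)\ge e^{-2\delta n}$, and for any function $|f|\le1$,
\[
\E\sum_{\bC'\text{ state of }G^+}w(\bC')^\lambda f(G^+,\bC')=A(n,m)\Big\{\bE\big[z^\lambda f(G^+,\bC^+)\big]+O(e^{-\delta n})\Big\}.
\]
\end{lem}

\begin{proof}
If there are $J$ marks, then $2^{-J}\le w(\bC)^\lambda\le2^J|\bC|$, and $\E2^{\pm J}=e^{o(n)}$. Any given tuple consists of solutions with probability at least $(1-\ell u)^m$, and most pairs have overlap near zero. By Lemma~\ref{l:count}, the expected number of typical tuples is therefore at least $e^{-O(un)}$. A state has at most $2^{\ell\delta n}$ elements, so $A(n,m)\ge e^{-2\delta n}$.

Call a state of $G$ good if it contains a typical tuple. Lemma~\ref{l:rigid} leaves room for two more variables, so for good $\bC$ the set $\bC^+$ is either empty or a state of $G^+$. These states are distinct, and they contribute equally to both sides. Any other state of $G^+$ consists of tuples whose restrictions to $G$ are exceptional. A state of $G$ that is not good also consists of exceptional tuples. By Lemma~\ref{l:count}, all these states contribute at most $e^{-10\delta n+o(n)}$.
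\end{proof}

Suppose that $i$ unmarked variables and $j$ clauses are added, with uniform signs. Then $z/2^{\ell i}\in[0,1]$, and its mean over the signs is at least $(1-\ell u)^j$. Hence
\begin{equation}\label{e:lower}
\bE z^\lambda\ge(1-\ell u)^j .
\end{equation}
In particular, for $0\le j\le M/k$,
\begin{equation}\label{e:clauses}
\tfrac12(1-\ell u)^jA(n,m)\le A(n,m+j)\le2A(n,m).
\end{equation}

A \textbf{star} of degree $r$ is a new unmarked variable together with $r$ new clauses. Each clause contains the new variable once, and the other slots are filled by uniformly random cavities. All signs are uniform. A star of degree $d-1$ creates one new cavity.

\begin{lem}\label{l:star}
Consider one of the following larger instances $G_{n^+,m^+}$:
\begin{enumerate}[a.]
\item $G_{n+1,m+d}$, with its last variable distinguished;
\item $G_{n+i,m+i(d-1)}$ for $i\in\{1,2\}$, with $i$ distinct uniformly random cavities distinguished.
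\end{enumerate}
For any function $|f|\le1$ that is invariant under relabeling,
\[
A(n^+,m^+)\,\bE_{n^+,m^+}f=A(n,m)\big\{\bE_{n,m}[z^\lambda f]+O_k(\eps)\big\}.
\]
On the right we attach one star of degree $d$ in case~\textup{a}, and $i$ stars of degree $d-1$ in case~\textup{b}; the new variable or the new cavities are distinguished. In case~\textup{a}, the same holds if on both sides the distinguished variable is prescribed to be marked, or prescribed to be unmarked.
\end{lem}

\begin{proof}
Consider the distinguished variable, or those carrying the distinguished cavities, before any reweighting. With probability $1-O_k(\eps)$ they are distinct, they are unmarked, they have no further cavities, and no clause contains two of their half-edges. Given this, the instance is distributed as $G_{n,m}$ with stars attached, and Lemma~\ref{l:extend} applies.

Otherwise, condition on the marks of these variables and on the slots they occupy. Delete them together with their clauses; if two of them coincide, delete one more variable as well. What remains is distributed as $G_{n,m'}$ for some $m'\ge m$. By Lemma~\ref{l:extend} and \eqref{e:clauses}, this case contributes $O_k(\eps)A(n,m)$.
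\end{proof}

By \eqref{e:lower}, the ratio $A(n^+,m^+)/A(n,m)$ is of order $1$ for fixed $k$.

\subsection{The cavity marginals}

For a cavity $e$ at a variable $v$, the spins at $e$ are $(x_v^i)_{i\le\ell}$. Let $\xi_e^i$ be the Gibbs probability that $x_v^i=+1$. Let $Q$ be the empirical measure of the vectors $\xi_e\in[0,1]^\ell$, averaged with its reflection. Our aim is to show that $Q$ is close to $Q_\star$.

\begin{lem}\label{l:apriori}
We have $\bP(Q\notin\Gamma_\ell)=O_k(\eps)$.
\end{lem}

\begin{proof}
Extend $\bP$ by drawing $\bx$ from the Gibbs measure. The triple (instance, marks, $\bx$) then has weight $\phi(\bx)w(\bC)^{\lambda-1}\le\phi(\bx)^\lambda$ before normalization. So $\bx$ is typical outside an event of probability $O(e^{-\delta n})$.

For typical $\bx$, give each variable $v\notin\bigcup_iF(x^i)$ the \emph{type} $\pm(x_v^i)_{i\le\ell}$, which is a pair of opposite corners. Each type is carried by a fraction at least $2^{1-\ell}-\eta/2$ of the variables. The spins of a variable with a type are constant on $\bC$. So if $Q\notin\Gamma_\ell$, some type is carried by a fraction less than $2^{1-\ell}-2\eta$ of the cavities. Call this last event $\mathcal B$.

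Add $j=\lfloor M/k\rfloor$ random clauses. With probability at least $(1-2(k+1)u)^j$, each of them is satisfied by each $x^i$ and is critical at no slot. In that case the loose sets, and hence the types, are unchanged. The state of $\bx$ can only shrink, so the weight of $\bx$ does not decrease. Fewer than $k$ cavities remain. On $\mathcal B$, some type is therefore less frequent in the last $j$ clauses than in all the clauses, by at least $\eta$.

Under $\bP_{n,m+j}$ the order of the clauses is uniformly random, and the types do not depend on it. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, such a deviation has probability at most $2e^{-2\eta^2j}$. Hence
\[
\bP_{n,m}(\mathcal B)\,(1-2(k+1)u)^jA(n,m)\le2e^{-2\eta^2j}A(n,m+j).
\]
By \eqref{e:clauses}, $\bP_{n,m}(\mathcal B)\le4e^{-\eta^2j}$.
\end{proof}

Call a cavity \textbf{decoupled} if, under the Gibbs measure, its $\ell$ spins and the vector of all spins at the other cavities are mutually independent.

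When a star is attached, each cavity $e$ that it uses supplies an input. This input is $\xi_e$, reflected or not according to the signs in its clause. The cavities may be taken to be drawn with replacement, at a cost of $O_k(1/M)$ in total variation. The inputs are then i.i.d.\ with law $Q$. If the cavities used by a star of degree $r$ are all decoupled, then
\begin{equation}\label{e:exact}
z=\prod_iz_r^i,\qquad\text{and the new spins are independent with marginals }P_r^i(\cdot)/z_r^i .
\end{equation}
Moreover, the law of the spins at the unused cavities is then unchanged. The same applies to two stars, and for a single new clause we get $z=\prod_i\hat z^i$.

\begin{lem}\label{l:decouple}
Let $b(n,m)$ be the $\bP_{n,m}$-probability that a uniformly random cavity is not decoupled. Then $b(n,m)=O_k(\eps)$.
\end{lem}

\begin{proof}
Attach a star of degree $d-1$, and suppose $z>0$. The new cavity is decoupled if the clauses of the star are not permissive, since its spins are then constant. It is also decoupled if each clause is either settled or uses only decoupled cavities, since a settled clause is satisfied throughout the state. So if the new cavity is not decoupled, then some input has the following three properties:
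\begin{itemize}
\item its cavity is not decoupled;
\item the other $k-2$ inputs of its clause fail to settle that clause;
\item the other $d-2$ clauses are permissive.
\end{itemize}
Given the state, these events are independent when we draw with replacement. There are at most $dk$ inputs, and $z^\lambda\le4$. By \eqref{e:two} and Lemma~\ref{l:apriori},
\[
\bE[z^\lambda;\text{ the new cavity is not decoupled}]\le O(k^22^{-(\ell+1)k})\,b(n,m)+O_k(\eps).
\]
By \eqref{e:lower}, $\bE z^\lambda\ge(1-\ell u)^{d-1}\asymp2^{-\ell k}$. Lemma~\ref{l:star} now gives
\[
b(n+1,m+d-1)\le\tfrac12b(n,m)+O_k(\eps).
\]
Iterate this backwards $\lceil\log_2n\rceil$ times. The parameters $n$ and $M$ change by only $O_k(\ln n)$ along the way.
\end{proof}

\begin{lem}\label{l:fixed}
We have $\bE\|Q-Q_\star\|=O_k(\eps^{1/10})$.
\end{lem}

\begin{proof}
Let $f$ be the indicator of a symmetric subset of $[0,1]^\ell$, and put $R(Q)=\int f\,d\RR Q$. We work first in the instance $G_{n+2,m+2d-2}$, with empirical measure $Q^+$ and two distinguished cavities $e,e'$. There
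\[
\bE\Big(\int f\,dQ^+-R(Q^+)\Big)^2=\bE\Big[\big(f(\xi_e)-R(Q^+)\big)\big(f(\xi_{e'})-R(Q^+)\big)\Big]+O(1/M).
\]
Apply Lemma~\ref{l:star} to the right side. By Lemma~\ref{l:decouple}, at a cost of $O_k(\eps)$ we may assume that the two stars use only decoupled cavities. Then \eqref{e:exact} holds, and $\|Q^+-Q\|=O_k(1/M)$. As $R$ is Lipschitz, we may replace $R(Q^+)$ by $R(Q)$.

With i.i.d.\ inputs, the expectation given $Q$ is a product of two factors, one for each star. Each factor equals
\[
\E\Big[\prod_i(z_{d-1}^i)^\lambda\big(f(\mathrm{output})-R(Q)\big)\Big],
\]
which is zero by the definition of $\RR$. So the mean square above is $O_k(\eps)$. Now rename the larger instance. Since $Q$ and $\RR Q$ are symmetric, we have shown that for every point $\xi$,
\[
\bE\big|Q(\{\xi\})-\RR Q(\{\xi\})\big|=O_k(\eps^{1/2}).
\]

Let $\mathcal M$ be the set of points whose coordinates are rationals with denominator at most $T$. Then $|\mathcal M|=O(T^4)$, and $Q_\star(\mathcal M^c)\le4/T$ by Lemma~\ref{l:atoms}. For $Q\in\Gamma_\ell$, Lemma~\ref{l:contract} gives
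\[
\|Q-Q_\star\|\le2\sum_{\xi\in\mathcal M}|Q-Q_\star|(\{\xi\})+\frac8T
\le2\sum_{\xi\in\mathcal M}|Q-\RR Q|(\{\xi\})+\frac12\|Q-Q_\star\|+\frac8T .
\]
With Lemma~\ref{l:apriori}, this yields $\bE\|Q-Q_\star\|=O_k(T^4\eps^{1/2}+1/T)$. Take $T=\eps^{-1/10}$.
\end{proof}

\subsection{Computation of the moments}

\begin{proof}[Proof of Proposition~\ref{p:moments}]
By Lemmas~\ref{l:decouple} and~\ref{l:fixed}, we may compute $\bE z^\lambda$ for a new star or clause using \eqref{e:exact} and i.i.d.\ inputs from $Q_\star=\mu_\lambda^{\otimes\ell}$. The error is $O_k(\eps^{1/10})$. For $p=0$, Lemmas~\ref{l:extend} and~\ref{l:star} then give
\[
\ln\frac{A(n,m+1)}{A(n,m)}=\ell\ln\E\hat z^\lambda+O_k(n^{-1/20}),\qquad
\ln\frac{A(n+1,m+d)}{A(n,m)}=\ell\ln\E z_d^\lambda+O_k(n^{-1/20}),
\]
where the expectations on the right use $\mu_\lambda$. Let $m_n=\lfloor\alpha n-\sqrt n\rfloor$. We pass from $(n,m_n)$ to $(n+1,m_{n+1})$ by adding a star and removing $d+m_n-m_{n+1}$ clauses. Summing over $n$,
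\[
\ln A(n,m_n)=\ell\big\{n\ln\E z_d^\lambda-(dn-m_n)\ln\E\hat z^\lambda\big\}+O_k(n^{0.95})=\ell n\FF(\lambda)+O_k(n^{0.95}).
\]

Now let $\ell=2$ and $p>0$. By symmetry among the variables, $\partial_pA(n,m_n)=n(A^\bullet-A^\circ)$. Here $A^\bullet$ and $A^\circ$ are the values of $A(n,m_n)$ when the last variable is prescribed to be marked and unmarked. We compute both by attaching a star to $G_{n-1,m_n-d}$. Under \eqref{e:exact}, the mark multiplies $z^\lambda$ by
\[
(1+t\theta^1\theta^2)^\lambda\le1+\lambda t\theta^1\theta^2,\qquad\text{where }\theta^i=\frac{P_d^i(+)-P_d^i(-)}{z_d^i}.
\]
For inputs from $\mu_\lambda\otimes\mu_\lambda$, symmetry gives $\E[(z_d^1z_d^2)^\lambda\theta^1\theta^2]=0$. Hence $\partial_p\ln A(n,m_n)\le O_k(n\eps^{1/10})$. Integrating in $p$,
\[
\ln A(n,m_n)\le2n\FF(\lambda)+O_k(n^{0.95}+np^{1.1}).
\]
Finally, by \eqref{e:clauses}, replacing $m_n$ by $\alpha n$ changes $\ln A$ by $O_k(\sqrt n)$.
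\end{proof}

\section{From small to high probability}\label{s:whp}

In this section we prove Proposition~\ref{p:whp}. Let $G=G_{n,m}$ with $m=\alpha n$ and $\alpha\le\aubd$. Choose distinct clauses $a_1,\dots,a_k$ uniformly at random. Arrange their slots, with half-edges and signs, as the rows of a $k\times k$ array, and \textbf{transpose} the array. Call the resulting instance $G'$. Transposition is an involution, so $(G,G')$ is an exchangeable pair. The point of this move is that every new clause draws its variables from $k$ different random clauses.

\begin{lem}\label{l:transpose}
Fix $G$, and let $\pi$ be a probability measure on $\{\pm1\}^n$ with $\int|q|\,d\pi^{\otimes2}\le2\gamma$. With probability $1-O_k(n^{-3})$, the set of assignments satisfying all $k$ new clauses has $\pi$-measure at least $1/2$.
\end{lem}

\begin{proof}
For any $E\subseteq\{\pm1\}^n$,
\[
\sum_v\Big(\int_Ex_v\,d\pi\Big)^2=\int_{E\times E}x\cdot y\,d\pi^{\otimes2}\le2\gamma n .
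\]
So at most $2k^4\gamma n$ variables are \emph{biased} on $E$, in the sense that $|\int_Ex_v\,d\pi|>k^{-2}$.

Fix a new clause and a sign $\sigma$. Let $E_i$ be the set of assignments under which its first $i$ literals equal $\sigma$. Given $a_1,\dots,a_{i-1}$, the variable in its $i$-th slot is biased on $E_{i-1}$ with probability $O_k(\gamma)$. If it is not biased, then $\pi(E_i)\le\frac12(\pi(E_{i-1})+k^{-2})$. Outside an event of probability $O_k(\gamma^{k/2})=O_k(n^{-3})$, at least $k/2$ steps are unbiased, and then $\pi(E_k)\le2^{-k/2}+k^{-2}$. Sum over the $2k$ choices of clause and sign.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:whp}]
Put $K=N^2\exp(-n^{0.985}/2)$ and $L=\ln(n\sqrt K)$. Consider pairs $(S,D)$, where $D$ is a set of clauses and $S$ is a nonempty set of assignments such that
\begin{itemize}
\item every element of $S$ satisfies all the clauses outside $D$;
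\item $S^2$ contains at most $K$ close pairs.
\end{itemize}
Define
\[
X(G)=\max\Big\{L,\ \max_{(S,D)}\big(\ln|S|-2|D|\big)\Big\}.
\]

Changing one clause changes $X$ by at most $2$. Reveal the half-edges in the slots one at a time, and then the signs. Two outcomes of one step can be coupled so that the instances differ in at most two clauses. So Azuma's inequality gives $\P(|X-\E X|\ge r)\le2\exp(-cr^2/n)$ for some $c=c(k)>0$.

By the Paley--Zygmund inequality, $|\mathcal S|\ge N/2$ with probability at least $\frac14\exp(-n^{0.96})$. By Markov's inequality, $\mathcal S^2$ has more than $K$ close pairs with probability at most $\exp(-n^{0.985}/2)$. Hence $X\ge\ln(N/2)$ with probability at least $\frac18\exp(-n^{0.96})$. Comparing this with the concentration bound, we find that with high probability
\begin{equation}\label{e:X}
X(G)\ge\ln N-O_k(n^{0.98})>L .
\end{equation}

For each $G$ with $X(G)>L$, fix an optimal pair $(S,D)$. It remains to show that $D$ is usually empty. Since $|S|^2>n^2K$, Lemma~\ref{l:transpose} applies to the uniform measure on $S$. Keep the elements of $S$ that satisfy the new clauses, and remove $a_1,\dots,a_k$ from $D$. This shows that, with conditional probability $1-O_k(n^{-3})$,
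\begin{equation}\label{e:gain}
X(G')\ge X(G)-\ln2+2\cdot\one\{a_1\in D\}.
\end{equation}
If $X(G)=L$, then $X(G')\ge X(G)$ trivially. Thus $\P(X(G')<X(G)-\ln2)=O_k(n^{-3})$. By exchangeability, also $\P(X(G')>X(G)+\ln2)=O_k(n^{-3})$. Since $2-\ln2>\ln2$, comparison with \eqref{e:gain} gives
\[
\P(X>L,\ D\ne\varnothing)\le m\,\P(X>L,\ a_1\in D)=O_k(n^{-2}).
\]
So with high probability \eqref{e:X} holds and $D=\varnothing$. In that case $Z\ge|S|=e^X$.
\end{proof}

\appendix

\section{The 1RSB free energy}\label{a:formula}

We will use the identity
\begin{equation}\label{e:factor}
z_d=z_{d-1}\,\hat z,
\end{equation}
where $\hat z$ is evaluated at the $k-1$ inputs of clause $d$ and the output of the other $d-1$ clauses. It is immediate from \eqref{e:bp}. After reweighting by $z_{d-1}^\lambda$, this output has law $\mu_\lambda$ if the inputs do.

\begin{proof}[Proof of Proposition~\ref{p:formula}b]
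A nonzero value of $z_r$ or $\hat z$ lies between $1/\prod h(\xi_{aj})$ and $2$. By Lemma~\ref{l:atoms}, its logarithm has second moment $O_k(1)$ under every $\mu_\lambda$. Hence $\|\RR_{\lambda'}\mu_\lambda-\mu_\lambda\|=O_k(|\lambda'-\lambda|)$. By Lemma~\ref{l:contract}, also $\|\mu_{\lambda'}-\mu_\lambda\|=O_k(|\lambda'-\lambda|)$. The same moment bound shows that $(\partial_\lambda\Phi)(\lambda,\mu_{\lambda'})$ is jointly continuous in $(\lambda,\lambda')$.

Now perturb $\mu_\lambda$ in a symmetric direction. By \eqref{e:factor}, each of the $d(k-1)$ inputs of $z_d$ makes the same first-order contribution to $\ln\E z_d^\lambda$ as each of the $k$ inputs of $\hat z$ makes to $\ln\E\hat z^\lambda$. Since $d(k-1)=(d-\alpha)k$, these contributions cancel in $\Phi$. So $\Phi(\lambda,\mu_{\lambda'})-\Phi(\lambda,\mu_\lambda)=O_k(|\lambda'-\lambda|^2)$, and therefore $\FF'(\lambda)=s_\lambda$.

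At $\lambda=1$, symmetry gives $\E z_d=2(1-u)^d$ and $\E\hat z=1-u$. Thus $\FF(1)=\ln\frs(\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:formula}c]
Let $\mu$ be $\mu_0$ or $\mu_1$, so that $\mu((0,1))=O(2^{-k})$. Let $\lambda$ be $0$, or a complex number with $|\lambda-1|\le1/2$. Put $g=\E\psi_1(+)^\lambda$ and $\kappa=\int_{(0,1)}(1-2\xi^\lambda)\,d\mu=O(2^{-k})$. Expanding in the number of inputs that lie in $(0,1)$,
\[
g=1-u\big(1+(k-1)\kappa+O(k^24^{-k})\big),\qquad
\E\hat z^\lambda=1-u\big(1+k\kappa+O(k^24^{-k})\big).
\]
The terms in $\kappa$ cancel in $d\ln g-(d-\alpha)\ln\E\hat z^\lambda$, which equals $\alpha\ln(1-u)+O(k^34^{-k})$.

Next write $\E z_d^\lambda=2g^d+\E[z_d^\lambda-P_d(+)^\lambda-P_d(-)^\lambda]$. The bracket vanishes if some clause forbids a sign, and it equals $2^\lambda-2$ if all clauses are settled. A clause is settled with probability $1-2u+O(k4^{-k})$. It is unsettled but forbids nothing with probability $O(k4^{-k})$. So the bracket has mean $4^{-k}(2^\lambda-2+O(k^22^{-k}))$, while $g^d=2^{-k}(1+O(k^22^{-k}))$. Altogether
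\[
\Phi(\lambda,\mu)=\ln\frs(\alpha)-(1-2^{\lambda-1})2^{-k}+O(k^34^{-k}).
\]
By Cauchy's estimate we may differentiate this at $\lambda=1$. We obtain
\[
\Sigma_0=\ln\frs(\alpha)-2^{-k-1}+O(k^34^{-k}),\qquad
\Sigma_1=\ln\frs(\alpha)-2^{-k}\ln2+O(k^34^{-k}).
\]
Increasing $d$ by one lowers $\ln\frs$ by at least $u/k$, which dominates the errors. For the smallest $d$ allowed by \eqref{e:range}, we have $\ln\frs=2^{-k}(3\ln2+O(1/k))$.
\end{proof}

\begin{rmk}\label{r:translate}
In \cite{SSZ} the clause messages are normalized. Put $\zeta_a=\psi_a(+)+\psi_a(-)$ and $y_a=\psi_a(+)/\zeta_a$. Then
\[
z_r=\Big(\prod_{a\le r}y_a+\prod_{a\le r}(1-y_a)\Big)\prod_{a\le r}\zeta_a,\qquad
\hat z=\zeta_1\big(\xi_{1k}y_1+(1-\xi_{1k})(1-y_1)\big).
\]
The first identity shows that $\RR_\lambda$ is the composition of the clause and variable recursions of \cite{SSZ}. In the notation used there, the two identities give $\E z_d^\lambda=\dot{\mathfrak Z}_\lambda(\E\zeta_1^\lambda)^d$ and $\E\hat z^\lambda=\hat{\mathfrak Z}_\lambda=\bar{\mathfrak Z}_\lambda\E\zeta_1^\lambda$. Hence $\FF=\ln\dot{\mathfrak Z}_\lambda+\alpha\ln\hat{\mathfrak Z}_\lambda-d\ln\bar{\mathfrak Z}_\lambda$. By \eqref{e:factor}, $\zeta_1$ has the same law after reweighting by $z_d^\lambda$ as after reweighting by $\hat z^\lambda$. Averaging the logarithms of the two identities therefore gives the formula of \cite{SSZ} for $s_\lambda$.

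For $\lambda=0$, let $\omega=\mu_0(\{0,1\})$ and $\beta=(\omega/2)^{k-1}$. Then $\E z_{d-1}^0=2(1-\beta)^{d-1}-(1-2\beta)^{d-1}$. The fixed point equation reads $1-\omega=(1-2\beta)^{d-1}/\E z_{d-1}^0$, which is less than $2^{-k}$. With \eqref{e:factor} it gives
\[
\Sigma_0=\ln\frac2{2-\omega}+(d-1)\ln(1-\beta)-(d-\alpha-1)\ln\big(1-2(\omega/2)^k\big).
\]
This is the function whose zero defines the threshold in \cite{DSS}.
\end{rmk}

\section{Counting solutions and pairs}\label{a:count}

\begin{proof}[Proof of Lemma~\ref{l:count}]
We use two observations. First, given the matching, a clause is satisfied by $r$ given patterns of values in its slots, distinct up to negation, with probability $1-ru$. Second, fix a coloring of the variables by $O(1)$ colors. The colors of the half-edges, listed in random order, form an i.i.d.\ sequence conditioned on an event of probability $n^{-O(1)}$. So in upper bounds we may treat the colors in the slots as i.i.d., at the cost of a factor $n^{O(1)}$.

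Let $H$ be the binary entropy. Put $\chi(\rho)=\rho^k+(1-\rho)^k$ and $\Psi(\rho)=H(\rho)-(1-\chi(\rho))\ln2$. The expected number of pairs of solutions at distance $\rho n$ is at most
\begin{equation}\label{e:pairs}
n^{O(1)}2^ne^{nH(\rho)}\big(1-2u+u\chi(\rho)\big)^m .
\end{equation}
Under \eqref{e:range}, this is at most $\exp\{n(\Psi(\rho)+O(u))\}$. Suppose instead that $\alpha\le\albd$. Then $\alpha u\le(1-u)^2\ln2$ and $\chi\ge u$. So the ratio of \eqref{e:pairs} to $(\E Z)^2$ is at most $n^{O(1)}\exp\{n(\Psi(\rho)-u\ln2)\}$.

By symmetry it suffices to bound $\Psi$ for $\rho\le1/2$.
\begin{itemize}
\item For $\rho\le k^{-3}$, we have
\begin{equation}\label{e:small}
\Psi(\rho)\le H(\rho)-k\rho(1-k\rho)\ln2\le\rho\ln\frac{e^{1+1/k}2^{-k}}\rho .
\end{equation}
The right side is at most $e^{1/k}2^{-k}<u\ln2$. If $\rho\ge\delta/2$, it is at most $-k\rho/4$.
\item For $k^{-3}\le\rho\le k^{-1/2}$, we have $1-\chi\ge\frac12\min\{k\rho,1\}$, and $H(\rho)\le\rho\ln(ek^3)$ is negligible beside this. For $k^{-1/2}\le\rho\le1/4$, we have $\chi\le2e^{-\sqrt k}$ and $H(\rho)\le H(1/4)<\ln2$. In both cases $\Psi\le-k^{-3}$.
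\item For $1/4\le\rho\le1/2$, Taylor expansion at $1/2$ gives $\Psi\le u\ln2-(1/2-\rho)^2$.
\end{itemize}
Since $q=1-2\rho$, these bounds prove part b and the last assertion of the lemma.

For part a, the pairs with $|q|>\eta/2$ are covered by the same bounds. So we may assume that $x^1$ has a loose set $U$ of size $\rho n$, where $\delta/2<\rho\le2\delta$. Let $y$ be $x^1$ negated on $U$. Every clause is satisfied by each $x^i$, and every clause with exactly one slot in $U$ is also satisfied by $y$. If $\ell=2$, the overlaps of $x^2$ with $x^1$ and $y$ are at most $1/k$ in absolute value. So the pattern of $x^2$ on a clause agrees up to sign with that of $x^1$ or $y$ with probability $O(u)$. The mean number of distinct patterns that a clause must satisfy is thus at least $\ell+k\rho(1-k\rho)-O(u)$.

Summing over $\bx$ and $U$, the expected number of such tuples has exponential rate at most
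\[
\ell\ln2+H(\rho)-\alpha u\big(\ell+k\rho(1-k\rho)\big)+O(u)=H(\rho)-k\rho(1-k\rho)\ln2+O(u).
\]
By \eqref{e:small}, this is at most $-k\delta/8+O(u)$.
\end{proof}

\end{document}
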